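\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Unions of Rosenthal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the union of two Rosenthal sets of integers need not be a Rosenthal set. More generally, given a non-empty hereditary family $\cF$ of subsets of $\{1,\dots,p\}$, we construct disjoint sets $E_1,\dots,E_p$ of positive integers such that $\bigcup_{\alpha\in A}E_\alpha$ is a Rosenthal set exactly when $A\in\cF$. For every other $A$, the space of continuous functions with spectrum in this union contains $c_0$.
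\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\mathbb{R}/\Z$. For $E\subseteq\Z$, put
$$L^\infty_E(\T)=\{f\in L^\infty(\T):\widehat f(n)=0\text{ for all }n\notin E\},$$
and let $C_E(\T)$ be the subspace of continuous functions. We call $E$ a \emph{Rosenthal set} if
$$L^\infty_E(\T)=C_E(\T).$$
Sidon sets have this property, since a bounded function with spectrum in a Sidon set has an absolutely convergent Fourier series. Rosenthal \cite{Ro} found the first examples that are not Sidon sets, and further examples were given by Blei \cite{Bl}. By a theorem of Lust-Piquard \cite{LP}, $E$ is a Rosenthal set if and only if $C_E(\T)$ has the Radon--Nikod\'ym property. The class is hard to describe: it is not a Borel family of sets \cite{Go}, and it does not contain all $\Lambda(p)$-sets \cite{Li}.

A basic question about any class of thin sets is whether it is closed under finite unions. For Sidon sets this is Drury's theorem \cite{Dr}. For Rosenthal sets the question has, to our knowledge, remained open. We answer it in the negative. In fact, the only restriction on which unions of finitely many given sets are Rosenthal sets is the obvious one, that the property passes to subsets.

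\begin{theorem}\label{thm:main}
Let $\cF$ be a non-empty family of subsets of $\{1,\dots,p\}$ that is closed under taking subsets. Then there are pairwise disjoint sets $E_1,\dots,E_p$ of positive integers such that $E_A=\bigcup_{\alpha\in A}E_\alpha$ is a Rosenthal set if and only if $A\in\cF$. If $A\notin\cF$, then $C_{E_A}(\T)$ contains an isomorphic copy of $c_0$.
\end{theorem}

The closest earlier results have a weaker conclusion than the Rosenthal property. Dressler and Pigno \cite{DP} proved that the union of a Rosenthal set and a Riesz set is a Riesz set, meaning that every measure with spectrum in it is absolutely continuous. Lef\`evre and Rodr\'iguez-Piazza \cite{LR} extended this from Rosenthal sets to Lust-Piquard sets. A negative result for a different class is due to Fournier \cite{Fo}, who showed that sets of uniform convergence are not stable under unions. For Rosenthal sets, we take $\cF$ to consist of the proper subsets of $\{1,2\}$ and get the following.

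\begin{corollary}\label{cor:two}
There are two Rosenthal sets of positive integers whose union is not a Rosenthal set. Moreover, the class of sets $E$ for which $C_E(\T)$ does not contain $c_0$ is not closed under finite unions.
\end{corollary}

The second assertion holds because $C_E(\T)$ is a separable dual space when $E$ is a Rosenthal set, and so cannot contain $c_0$. Our construction does not decide whether one of the two sets can be a Sidon set. A version for other compact groups is given in Theorem~\ref{thm:groups}.

We work on the infinite-dimensional torus $\T^\infty$, whose variables are divided into finite groups called levels. The aim is to find trigonometric polynomials $u_k$ with $\norm{u_k}_\infty\geq1/2$ and $\sum\abs{u_k}$ bounded, and to split their spectra into parts that support no such sequence. On each part we impose approximate mean value identities, which we call rules. A rule lets us move many late portions of a series $\sum\abs{v_k}$, each with a small weight, onto the set where an initial portion is nearly maximal. This forces a bounded series to converge uniformly. Different parts obey different rules, and this leaves room for cancellation in their sum.

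The proof has three steps. In the first, we study the identities on a free commutative semigroup, where they say that a function is harmonic. We show that a sum of such functions can be made to vanish on any set that is unlikely to be entered in the relevant directions.

In the second step, we build the levels. Each level has a large set of new variables that records the moves made at the earlier ones. The first step removes all accidental overlaps between the supports of different $u_k$, and we bound the remaining overlaps by counting.

In the third step, we pass from $\T^\infty$ to $\T$ by a lacunary substitution, a standard device that goes back at least to Meyer \cite{Me}.

\subsection*{Organization.}
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:groups} we draw a consequence for translation-invariant spaces on other compact groups.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

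We write $[N]=\{1,\dots,N\}$. Fix an integer $m\geq1$, call the elements of $[m]$ \emph{colors}, and set
$$K=1000m^3,\qquad\varepsilon=K^{-5}.$$

We begin in an abstract setting. Let $\cS$ be a finite set of \emph{symbols}, partitioned into non-empty sets $\cS_a$. The indices $a$ are called \emph{rules}. A \emph{word} is a finite multiset of symbols, written additively. Its length is $\abs{w}$, and $W_R$ is the set of words of length at most $R$. Sums over $v\subseteq w$ run over all $2^{\abs{w}}$ selections of entries of $w$. For a function $\psi$ on words, put
$$\E_a\psi(w)=\frac{1}{\abs{\cS_a}}\sum_{s\in\cS_a}\psi(w+s).$$
We say that $\psi$ is \emph{harmonic} for a set $\cJ$ of rules if $\E_a\psi=\psi$ for all $a\in\cJ$. If $\psi$ is only defined on $W_R$, this is required on $W_{R-1}$.

We shall use the M\"obius transform
$$\psi^\flat(w)=\sum_{v\subseteq w}(-1)^{\abs{w}-\abs{v}}\psi(v),\qquad\psi(w)=\sum_{v\subseteq w}\psi^\flat(v).$$
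It satisfies $\E_a(\psi^\flat)=(\E_a\psi-\psi)^\flat$, so $\psi$ is harmonic for $\cJ$ if and only if $\E_a(\psi^\flat)=0$ for all $a\in\cJ$. We say that $\psi$ has \emph{finite degree} if $\psi^\flat$ vanishes on all sufficiently long words. The proof of our first lemma uses the projections familiar from Hoeffding's decomposition \cite{Ho}.

\begin{lemma}\label{lem:harmonic}
Let $\cJ$ be a set of rules.
\begin{enumerate}[(i)]
\item If $\psi$ is harmonic for $\cJ$ on $W_R$ and $\abs{\psi}\leq M$, then $\psi$ has a harmonic extension of finite degree to all words, with $\abs{\psi(w)}\leq3^{\abs{w}}M$.
\item If $\chi$ is defined on $W_R$ and $\abs{\E_a\chi-\chi}\leq\delta$ on $W_{R-1}$ for all $a\in\cJ$, then there is a function $\chi'$ on $W_R$, harmonic for $\cJ$, with $\abs{\chi-\chi'}\leq5^R\delta$. If $\chi$ vanishes on $W_l$, then so does $\chi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
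For (i), extend $\psi^\flat$ by zero and use $\abs{\psi^\flat(v)}\leq2^{\abs{v}}M$.

For (ii), let $\Pi$ be the projection that replaces a function on $\cS$ by its mean on each $\cS_a$ with $a\in\cJ$, and by zero elsewhere. On words of length $r$, regard $\chi^\flat$ as a symmetric function on $\cS^r$, and set $(\chi')^\flat=(I-\Pi)^{\otimes r}\chi^\flat$. Then $\chi'$ is harmonic for $\cJ$. Applying $\Pi$ to $\chi^\flat$ in one variable gives a function bounded by $2^{r-1}\delta$. Expanding the tensor power therefore gives $\abs{\chi^\flat-(\chi')^\flat}\leq4^r\delta$, and we sum over subwords. The last assertion is clear from the construction.
\end{proof}

Suppose now that each rule has a color and is declared either \emph{regular} or \emph{special}. Symbols inherit these attributes from their rules. Let $\cJ_\alpha$ consist of all rules except the special rules of color $\alpha$. A \emph{system} is an $m$-tuple $(\psi_1,\dots,\psi_m)$ in which $\psi_\alpha$ is harmonic for $\cJ_\alpha$. It \emph{avoids} a pair $(\cN,\cB)$ of sets of words if each $\psi_\alpha$ vanishes on $\cN$ and the sum $\psi_1+\dots+\psi_m$ vanishes on $\cB$.

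\begin{lemma}\label{lem:avoid}
Let $R\geq1$, let $\cN$ and $\cB$ be sets of non-empty words in $W_R$, and let $\cB=\cB_1\cup\dots\cup\cB_m$ be a partition. Assume the following for all $w\in W_{R-1}$, where $s$ is uniformly distributed in $\cS_a$.
\begin{enumerate}[(a)]
\item Within $W_R$, the set $\cN$ is closed under adding symbols, and each $\cB_\alpha$ is closed under adding regular symbols.
\item If $w\notin\cN$, then $\Prob(w+s\in\cN)\leq K^{-R}$ for every rule $a$.
\item If $w\notin\cB$ and $a$ is regular, then $\Prob(w+s\in\cB)\leq K^{-R}$.
\item If $a$ is special and its color is not $\alpha$, then $\Prob(w+s\in\cB_\alpha)\leq K^{-R}$.
\end{enumerate}
Then any system on $W_R$ that is bounded by $M$ can be replaced by one that avoids $(\cN,\cB)$ and is bounded by $(5m^2)^RM$. If the given system already avoids $(\cN\cap W_l,\cB\cap W_l)$, then it is left unchanged on $W_l$.
\end{lemma}

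\begin{proof}
Put $\psi=\sum\psi_\alpha$. Let the \emph{defect} $\delta$ be the largest of the values of $\abs{\psi}$ on $\cB$ and of the $\abs{\psi_\alpha}$ on $\cN$. We show how to halve it.

Fix a total order on the words made of special symbols, in which longer words are larger. Given $w$ and $\alpha$, consider the words in $\cB_\alpha$ that arise from $w$ by deleting some, possibly none, of its special symbols of colors other than $\alpha$. If there are no such words, put $\chi^0_\alpha(w)=0$. Otherwise let $v$ be the one whose special part is largest, and put
\begin{equation}\label{eq:recursion}
\chi^0_\alpha(w)=\psi(v)-\sum_{\beta\neq\alpha}\chi^0_\beta(v).
\end{equation}
Since $v\notin\cB_\beta$, the next word selected in this recursion is strictly shorter than $v$. The recursion therefore terminates, and it expresses $\chi^0_\alpha(w)$ as a sum of at most $m^R$ terms $\pm\psi(v_\nu)$ with $v_\nu\subseteq w$ and $v_\nu\in\cB$. If $w\in\cB_\alpha$, then $v=w$, so $\sum\chi^0_\alpha=\psi$ on $\cB$. Let $\chi_\alpha=\psi_\alpha$ on $\cN$ and $\chi_\alpha=\chi^0_\alpha$ elsewhere. Then $\abs{\chi_\alpha}\leq m^R\delta$, and the tuple $(\psi_\alpha-\chi_\alpha)$ has defect zero.

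We claim that
\begin{equation}\label{eq:almost}
\abs{\E_a\chi_\alpha(w)-\chi_\alpha(w)}\leq2(2m/K)^R\delta\qquad(a\in\cJ_\alpha,\ w\in W_{R-1}).
\end{equation}
The left side vanishes if $w\in\cN$, so let $w\notin\cN$.

Suppose that $a$ is special. By (b) and (d), outside an event of probability at most $(2/K)^R$ we have $w+s\notin\cN$ and $v+s\notin\cB_\alpha$ for all $v\subseteq w$. The same word is then selected for $w$ and for $w+s$, so $\chi_\alpha(w+s)=\chi_\alpha(w)$.

Suppose that $a$ is regular. By (a), (b) and (c), outside an event of probability at most $(2/K)^R$ we have $w+s\notin\cN$, and $v+s\in\cB_\beta$ is equivalent to $v\in\cB_\beta$ for all $v\subseteq w$ and all $\beta$. The recursion \eqref{eq:recursion} for $w+s$ then follows the one for $w$, and $\chi_\alpha(w+s)=\sum_\nu\pm\psi(v_\nu+s)$. This last sum is bounded by $m^R\delta$ for every $s$, by (a). Its mean is $\chi_\alpha(w)$, because $\psi$ is harmonic for the regular rules. This proves \eqref{eq:almost}.

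Lemma~\ref{lem:harmonic}(ii) now gives a system $(\chi'_\alpha)$ with
$$\abs{\chi_\alpha-\chi'_\alpha}\leq2(10m/K)^R\delta\leq\delta/(2m).$$
The system $(\psi_\alpha-\chi'_\alpha)$ has defect at most $\delta/2$ and differs from $(\psi_\alpha)$ by at most $2m^R\delta$. We iterate and pass to the limit. The initial defect is at most $mM$, so the limit is bounded by $M+4m^{R+1}M\leq(5m^2)^RM$. If there is no defect on $W_l$, then all the corrections vanish there.
\end{proof}

We next describe the rules that we shall use. Write $\abs{t}_\T$ for the distance from $t\in\T$ to $0$. For the $\nu$th variable of $\T^\infty$, $\nu\geq1$, choose $D_\nu\geq1$ such that the Fej\'er kernel of degree $D_\nu$ has mass at most $2^{-\nu-3}$ on $\{\abs{t}_\T>1/20\}$. Let $\kappa$ be the product of these probability measures. A trigonometric polynomial is \emph{admissible} if it has degree at most $D_\nu$ in the $\nu$th variable for every $\nu$. A \emph{grid point} is a point whose $\nu$th coordinate is a multiple of $1/(2^{\nu+3}D_\nu)$ for every $\nu$.

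By Bernstein's inequality, an admissible polynomial $v$ changes by at most $(\pi/8)\norm{v}_\infty$ when its argument is rounded to the grid. Apply this to a translate of a combination of the $v_k$ with unimodular coefficients. It follows that for finitely many admissible $v_k$ and any $y\in\T^\infty$, there is a grid point $x$ with
\begin{equation}\label{eq:grid}
\sum_k\abs{v_k(y+x)}\geq\frac12\Big\lVert\sum_k\abs{v_k}\Big\rVert_\infty.
\end{equation}

Define integers by $N_0=1$ and
$$Q_n=Kn(2N_{n-1})^{2n},\qquad N_n=16^nQ_n^2.$$
Note that $4^{-n}N_n=Q_n\sqrt{N_n}$ increases with $n$. We shall group the variables consecutively as
$$\T^\infty=T_1\times F_1\times T_2\times F_2\times\cdots,\qquad T_k=\T^{Q_k},$$
and call $T_k\times F_k$ \emph{level} $k$. The coordinates of $t$ in $T_k$ are denoted by $t_{k,q}$. We put $H_k=T_1\times F_1\times\dots\times F_{k-1}\times T_k$, and write $t_{F_k}$ and $t_{H_k}$ for the projections of $t$.

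The torus $F_k$ is determined by a finite set $\cS_k^+$ and an integer $L_k\geq K^{3k}$ divisible by $4$, both to be chosen below. Let $Y_k$ be the group of arrays $\cS_k^+\times[L_k]\to\Z/4\Z$, modulo the arrays that are constant on each row $\{s\}\times[L_k]$. Let $g(s,\ell)$ be the class of the array with a single entry $1$ at $(s,\ell)$. As $Y_k$ is a power of $\Z/4\Z$, we may identify it with the subgroup $\{t:4t=0\}$ of a torus, and this torus is $F_k$. Rounding each coordinate to the nearest multiple of $1/4$, with ties rounded upwards, gives a map $\rho:F_k\to Y_k$ with $\rho(t+y)=\rho(t)+y$ for $y\in Y_k$.

Let $\cS_k$ consist of the elements $s\in\cS_k^+$ together with formal \emph{mirror images} $\bar s$, and put $g(\bar s,\ell)=-g(s,\ell)$. An element of $Y_k$ is \emph{short} if it has the form
$$y=g(s_1,\ell_1)+\dots+g(s_r,\ell_r),\qquad0\leq r\leq k,\quad s_\nu\in\cS_k,$$
with no two summands equal or opposite. An element of $Y_k$ has at most one representative with fewer than $L_k/2$ non-zero entries. The summands are therefore determined by $y$. We say that they \emph{occur} in $y$, and we call $s_1+\dots+s_r$ the \emph{word of} $y$. The element $0$ is short, while $2g(s,\ell)$ is not. For any $y\in Y_k$ and $s\in\cS_k$,
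\begin{equation}\label{eq:accident}
\#\{\ell:\ y+g(s,\ell)\text{ is short and }g(s,\ell)\text{ does not occur in it}\}\leq k+1.
\end{equation}
Indeed, for such $\ell$ the element $y$ has a representative with at most $k+1$ non-zero entries, one of them at the position of $g(s,\ell)$, and this representative is unique.

Suppose that the levels below $k$ have been constructed. A \emph{rule of level $k$} consists of
\begin{itemize}
\item a color and an \emph{order} $n\in[k]$;
\item a map $i:\{n,\dots,k\}\to[N_n]$;
\item grid points $x_1,\dots,x_{N_n}\in H_k$.
\end{itemize}
A \emph{symbol} of this rule $a$ is a tuple $s=(a,\omega,\ell_n,\dots,\ell_{k-1})$ with $\omega:[Q_k]\to[N_n]$ and $\ell_j\in[L_j]$. We let $\cS_k^+$ be the set of all symbols of all rules of level $k$. For $n\leq j\leq k$, restricting the data gives a rule $a|_j$ and a symbol $s|_j$ of level $j$. For $n\leq j<k$ we put $g_j(s)=g(s|_j,\ell_j)\in Y_j$.

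Define $e(s)\in H_k$ to be zero on the levels below $n$, and
$$e(s)_{j,q}=(x_{\omega(q)})_{j,q}\quad(n\leq j\leq k),\qquad e(s)_{F_j}=(x_{i(j)})_{F_j}+g_j(s)\quad(n\leq j<k).$$
The \emph{displacement} of $s$ is $d(s)=e(s)-x_{i(k)}$. These definitions are arranged so that
\begin{equation}\label{eq:consistent}
\big(e(s)-x_{i(j)}\big)_{H_j\times F_j}=\big(d(s|_j),\,g_j(s)\big)\qquad(n\leq j<k).
\end{equation}
We say that $s$ \emph{keeps} $q\in[Q_k]$ if $\omega(q)=i(k)$. In that case $d(s)_{j,q}=0$ whenever $n\leq j\leq k$ and $q\leq Q_j$.

The rule is \emph{special} if there are $q\leq Q_n$ and $h,h'\in[N_n]$ such that
\begin{equation}\label{eq:special}
\abs{(x_h-x_{h'})_{j,q}}_\T\leq\tfrac1{10}\quad(n\leq j<k),\qquad\abs{(x_h-x_{h'})_{k,q}}_\T\geq\tfrac25.
\end{equation}
Otherwise it is \emph{regular}.

The mirror images of the symbols of $a$ are regarded as the symbols of a further rule $\bar a$. It has the same color, order and map $i$ as $a$. Its symbols keep the same indices, and the quantities $x_h$, $e$, $d$ and $g_j$ change sign. Thus \eqref{eq:consistent} remains true, and $\bar a$ is special exactly when $a$ is. The set $\cS_k$ is now of the kind considered in Lemma~\ref{lem:avoid}.

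\begin{lemma}\label{lem:special}
If $a$ is a rule of order $n$, then $a|_j$ is special for at most $4^{-n}N_n^2$ levels $j$.
\end{lemma}

\begin{proof}
Fix $q\leq Q_n$. For each $j$ such that $a|_j$ satisfies \eqref{eq:special} with this $q$, choose a corresponding pair $\{h,h'\}$. Different levels give different pairs, which we view as the edges of a graph on $[N_n]$. This graph has no cycle of length four. At the lowest of the four levels in such a cycle, one distance would be at least $2/5$ and the other three at most $1/10$. A graph on $N$ vertices without such cycles has at most $N^{3/2}$ edges \cite{KST}. The total is at most $Q_nN_n^{3/2}=4^{-n}N_n^2$.
\end{proof}

We now specify the words to be avoided at level $k$. For a word $w$, let $d(w)$ be the sum of the displacements of its symbols. If these symbols have orders $n_1,\dots,n_r$, put $N(w)=N_{n_1}\cdots N_{n_r}$ and $P(w)=2^rN(w)$. Let $B_k$ be the set of $b\in H_k$ such that
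$$\abs{b_{j,q}}_\T\leq\tfrac1{20}\quad(j<k,\ q\leq Q_j),\qquad\abs{b_{k,q}-\tfrac12}_\T\leq\tfrac1{20}\quad(q\leq Q_k),$$
and $\rho(b_{F_j})$ is not short for any $j<k$. Fix $b\in B_k$ and $R\geq1$.

A word $v$ is \emph{deficient} if, for some integer $q$ with $KRP(v)^2\leq q\leq Q_k$, fewer than $q/P(v)$ elements of $[q]$ are kept by all symbols of $v$. Let $\cN^R$ be the set of words in $W_R$ that have a deficient subword.

An entry of a word is \emph{dominant} if it is special and has strictly larger order than every other special entry. Let $v$ be a non-empty word whose largest order is $n$. An \emph{anchor} of $v$ is a non-dominant entry $s$ with the following property: whenever $\max(R,n)\leq j<k$ and $\rho((b+d(v))_{F_j})$ is short, $g_j(s)$ occurs in it. Let $\cB^{b,R}$ be the set of words in $W_R$ from which a non-empty word without an anchor arises by deleting some, possibly none, of the regular symbols.

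A word in $W_R$ is \emph{$(b,R)$-good} if it belongs to neither $\cN^R$ nor $\cB^{b,R}$. The empty word is good, and deleting a regular symbol from a good word leaves it good.

\begin{lemma}\label{lem:system}
For each $b\in B_k$ there is a system $(\psi_{b,1},\dots,\psi_{b,m})$ of finite degree on the words in $\cS_k$, whose sum $\psi_b$ equals $1$ at the empty word, with the following properties.
\begin{enumerate}[(i)]
\item $\sum_\alpha\abs{\psi_{b,\alpha}(w)}\leq K^{4\abs{w}}$ for all $w$.
\item If $\abs{w}\leq k$ and $\psi_b(w)\neq0$, then $w$ is $(b,R)$-good, where $R$ is the least of the numbers $1,2,4,\dots$ with $R\geq\abs{w}$.
\end{enumerate}
As a function of $b$, the system is Borel measurable and takes finitely many values.
\end{lemma}

\begin{proof}
Assign each word of $\cB^{b,R}$ to the color of its dominant entry, or to the color $1$ if it has none. We check the hypotheses of Lemma~\ref{lem:avoid} for $(\cN^R,\cB^{b,R})$ with this partition. Condition (a) is immediate.

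For (b), let $w\notin\cN^R$ and $v\subseteq w$, and put $P=P(v+s)\geq2$. Since $v$ is not deficient, for $KRP^2\leq q\leq Q_k$ the number of elements of $[q]$ kept by all symbols of $v+s$ is binomial with mean at least $2q/P$. By Chernoff's inequality, the probability that $v+s$ is deficient is at most
$$\sum_{q\geq KRP^2}e^{-q/(4P)}\leq5Pe^{-KRP/4}\leq e^{-KR/4}\leq(2K)^{-R}.$$
Summing over $v$ gives (b).

In both (c) and (d), the event in question implies that there is a $v\subseteq w$ such that $s$ is neither dominant in $v+s$ nor an anchor of it. Fix $v$, and fix a level $j<k$ that is at least as large as the order of $a$. Then
$$\rho\big((b+d(v+s))_{F_j}\big)=y+g(s|_j,\ell_j),$$
where $y$ depends only on $b$, $v$, $j$ and the rule $a$. As $\ell_j$ is uniformly distributed and independent of $s|_j$, we see from \eqref{eq:accident} that the anchor property fails at level $j$ with probability at most $(j+1)/L_j$. The total probability is at most
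$$2^R\sum_{j\geq R}(j+1)K^{-3j}\leq K^{-R}.$$

Now start with the system $(1,0,\dots,0)$ on $W_0$. For $R=1,2,4,\dots$ in turn, extend it to $W_R$ by Lemma~\ref{lem:harmonic}(i) and then apply Lemma~\ref{lem:avoid}. On words of a given length, the sets $\cN^R$ and $\cB^{b,R}$ shrink as $R$ grows, so no step changes the values already defined. Each step multiplies the bound by at most $(15m^2)^R$, so the system is bounded by $(15m^2)^{2R}$ on $W_R$. Stop at the first $R\geq k$ and extend to all words by Lemma~\ref{lem:harmonic}(i). Then $\abs{\psi_{b,\alpha}(w)}\leq(15m^2)^{4\abs{w}}$ for all $w$, and (i) and (ii) follow. The construction depends on $b$ only through finitely many sets $\cB^{b,R}$, which are determined by finitely many Borel conditions.
\end{proof}

Put $\psi_{b,\alpha}=0$ for $b\notin B_k$, let $c(w)=\varepsilon^{\abs{w}}/N(w)$, and define
$$\Psi_\alpha(x,w)=c(w)\,\psi_{x-d(w),\alpha}(w)\quad(x\in H_k),\qquad\Psi=\sum_\alpha\Psi_\alpha.$$
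These functions do not depend on $L_k$, and
\begin{equation}\label{eq:size}
\abs{\Psi(x,w)}\leq K^{-\abs{w}}/N(w).
\end{equation}
For $t\in\T^\infty$, let $U_k(t)=\Psi(t_{H_k},w)$ if $\rho(t_{F_k})$ is short with word $w$, and let $U_k(t)=0$ otherwise. The next lemma fixes $L_k$ and so completes the construction of level $k$.

\begin{lemma}\label{lem:spectrum}
If $L_k$ is large enough, there are pairwise disjoint finite sets $\Lambda_{k,1},\dots,\Lambda_{k,m}$ of admissible characters of $H_k\times F_k$ with the following properties.
\begin{enumerate}[(i)]
\item Let $a$ be a rule of level $k$, color $\beta$ and order $n$. If $v$ has spectrum in $\bigcup_{\alpha\neq\beta}\Lambda_{k,\alpha}$, then for all $t$,
$$\Big\lvert\E\,v\big(t+(d(s),g(s,\ell))\big)-\frac{\varepsilon}{N_n}v(t)\Big\rvert\leq2^{-k}\norm{v}_\infty,$$
where the mean is over the symbols $s$ of $a$ and over $\ell\in[L_k]$.
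\item There is a polynomial $u_k$ with spectrum in $\bigcup_\alpha\Lambda_{k,\alpha}$ and $\norm{u_k-U_k*\kappa}_\infty\leq2^{-k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a function $z$ on $\cS_k$ \emph{Hermitian} if $z(\bar s)=\overline{z(s)}$, and write $z^w=\prod_{s\in w}z(s)$. Let $V$ be the real space of Hermitian functions with mean zero on the symbols of each rule in $\cJ_\alpha$. Since $\cJ_\alpha$ is closed under mirror images, the complex span of $V$ consists of all functions with these vanishing means.

Let $\varphi$ have finite degree and be harmonic for $\cJ_\alpha$. On words of length $r$, the function $\varphi^\flat$ is a symmetric tensor over the complex span of $V$. By polarization it is a linear combination of tensors $\xi^{\otimes r}$ with $\xi\in V$. Hence $c\varphi$ is a finite linear combination of Taylor coefficients at $\tau=0$ of the maps
$$\tau\mapsto\big(c(w)(1+\tau\xi)^w\big)_w,\qquad\xi\in V.$$
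These maps are analytic near $0$ with values in $\ell^\infty$, so their Taylor coefficients lie in the closed span of their values at small real $\tau$. Thus $c\varphi$ is a uniform limit of linear combinations of functions $c(w)(1+\xi)^w$ with $\xi\in V$ and $\abs{\xi}\leq1$.

The convolution of $\Psi_\alpha$ with $\kappa$ in the variable $x$ has the form
$$\sum_\gamma\gamma(x)\,\overline{\gamma(d(w))}\,c(w)\varphi_\gamma(w),\qquad\varphi_\gamma=\widehat\kappa(\gamma)\int_{B_k}\psi_{b,\alpha}\,\overline{\gamma(b)}\,db,$$
where $\gamma$ runs over the admissible characters of $H_k$. We apply the preceding paragraph to each $\varphi_\gamma$, and set $z(s)=c(s)\overline{\gamma(d(s))}(1+\xi(s))$. This yields finite sets $\Omega_\alpha$ of pairs $(\gamma,z)$, with $z$ Hermitian and $\abs{z}\leq1/4$, and coefficients $\lambda_{\gamma,z}$ such that
\begin{equation}\label{eq:approx}
\Big\lvert(\Psi*\kappa)(x,w)-\sum_{(\gamma,z)\in\bigcup\Omega_\alpha}\lambda_{\gamma,z}\gamma(x)z^w\Big\rvert\leq2^{-k-3}\quad\text{for all $x$ and $w$},
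\end{equation}
and such that, for $(\gamma,z)\in\Omega_\alpha$ and every rule $a\in\cJ_\alpha$ of order $n$,
\begin{equation}\label{eq:eigen}
\E_{s\in\cS_a}\,\gamma(d(s))z(s)=\varepsilon/N_n.
\end{equation}
By discarding repetitions, we may take the $\Omega_\alpha$ to be disjoint.

We next realize each $z^w$ as an average of characters of $Y_k$, as $L=L_k\to\infty$. For $s\in\cS_k^+$, consider the probabilities
$$\mu_s(\zeta)=\tfrac14\big(1+2\operatorname{Re}(\overline{z(s)}\zeta)\big)\geq\tfrac18$$
on the fourth roots of unity. Their first three moments are $z(s)$, $0$ and $\overline{z(s)}$. Choose multiples $L_{s,\zeta}$ of $4$ with $\sum_\zeta L_{s,\zeta}=L$ and $L_{s,\zeta}/L\to\mu_s(\zeta)$. Every array of fourth roots of unity in which $\zeta$ appears $L_{s,\zeta}$ times in row $s$ has row products $1$, and so defines a character of $Y_k$. Let $X_z$ be the set of these characters and $\Theta_z$ their average. Any fixed number of entries of a random element of $X_z$ are asymptotically independent, with distributions $\mu_s$.

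Fix $h\geq k$. Suppose first that $y\in Y_k$ has a representative with at most $2h$ non-zero entries in each row. Uniformly for such $y$, the value $\Theta_z(y)$ tends to $0$ if some entry equals $2$. Otherwise it tends to $z^w$, where $w$ is the word given by the entries $\pm1$.

For any other $y$, some row contains $h$ disjoint pairs of positions with different entries. Exchanging the values of a character on such a pair reverses the sign of its value at $y$ with limiting probability at least $1/8$, independently for different pairs. All characters with at least one such pair cancel in the average, so $\abs{\Theta_z(y)}\leq(7/8)^h+o(1)$ uniformly.

Put $\Phi(x,y)=\sum\lambda_{\gamma,z}\gamma(x)\Theta_z(y)$, and take first $h$ and then $L$ large. By \eqref{eq:approx}, $\Phi(x,y)$ is within $2^{-k-1}$ of $(\Psi*\kappa)(x,w)$ when $y$ is short with word $w$. By \eqref{eq:size} and \eqref{eq:approx}, applied to words of length greater than $k$, we have $\abs{\Phi(x,y)}\leq2^{-k-1}$ when $y$ is not short.

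Let $u_k$ be the convolution of $\Phi(t_{H_k},\rho(t_{F_k}))$ with $\kappa$ in the variables of $F_k$. Let $\Lambda_{k,\alpha}$ consist of the admissible characters $\gamma\otimes\gamma'$ such that $\gamma'|_{Y_k}\in X_z$ for some $(\gamma,z)\in\Omega_\alpha$. Since $\rho$ commutes with translations by $Y_k$, the spectrum of $u_k$ lies in $\bigcup\Lambda_{k,\alpha}$. This proves (ii).

For (i), let $Z_s$ be the average over $\ell$ of the translations by $g(s,\ell)$. This contraction multiplies all characters associated with $(\gamma,z)$ by the same number $z_L(s)$, and $z_L(s)\to z(s)$. For large $L$, different pairs therefore give disjoint sets of characters, and $v$ splits accordingly as $\sum v_{\gamma,z}$. We can extract $v_{\gamma,z}$ by projecting onto $\gamma$ in the variables of $H_k$ and then applying a Lagrange interpolation polynomial in the operators $Z_s$. Hence $\norm{v_{\gamma,z}}_\infty\leq M\norm{v}_\infty$ with $M$ independent of $L$. The mean in (i) multiplies $v_{\gamma,z}$ by $\E_s\gamma(d(s))z_L(s)$. This tends to $\varepsilon/N_n$ by \eqref{eq:eigen}, since $a\in\cJ_\alpha$ for $\alpha\neq\beta$. As there are finitely many rules and pairs, (i) holds for large $L$.
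\end{proof}

All levels are now defined, and we turn to the overlaps between the functions $U_k$. Fix $R\geq1$. We say that a level $k\geq R$ is \emph{present} at $t\in\T^\infty$ if $\rho(t_{F_k})$ is short, with word $w$ say, the point $b=t_{H_k}-d(w)$ lies in $B_k$, and $w$ is $(b,R)$-good. The \emph{type} of a word is the multiset of the orders of its symbols. For a type $\tau$, let $N(\tau)$ be the common value of $N(w)$ on words of this type. Put $\theta(\tau)=4^{-n}$ if the largest order $n$ in $\tau$ satisfies $n\geq R$, and $\theta(\tau)=1$ in all other cases.

\begin{lemma}\label{lem:count}
At any point $t$, at most $4^{\abs{\tau}}\theta(\tau)N(\tau)$ levels are present with a word of type $\tau$.
\end{lemma}

\begin{proof}
We use induction on $r=\abs{\tau}$. If level $k$ is present with the empty word, then $t_{H_k}\in B_k$, so no lower level is present. This settles the case $r=0$.

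Let $r\geq1$, and let $n$ be the largest order in $\tau$. Write $w_j$ for the word at a level $j$ that is being counted. If $n$ appears only once in $\tau$, divide these levels into two classes, according to whether the symbol of order $n$ in $w_j$ is regular or special. Otherwise keep them in one class. It is enough to prove that
\begin{equation}\label{eq:class}
\abs{J}\leq2\cdot4^{r-1}\theta(\tau)N(\tau)
\end{equation}
for every non-empty finite subset $J$ of a class.

Let $k=\max J$. The word $w_k$ is good, so it has an anchor $s$. Let $a$ be the rule of $s$, with order $n'$, map $i$ and points $x_h$. Every $j\in J$ satisfies $j\geq\max(R,n)$. Therefore $g_j(s)$ occurs in $\rho(t_{F_j})$ for each $j\in J\setminus\{k\}$. Choose also an $\ell$ for which $g(s,\ell)$ occurs in $\rho(t_{F_k})$. Extending all points by zero to $\T^\infty$, put
$$t^{h}=t-e(s)-g(s,\ell)+x_h\qquad(h\in[N_{n'}]).$$
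Let $j\in J$. By \eqref{eq:consistent}, or by the definition of $d(s)$ if $j=k$, passing from $t$ to $t^{i(j)}$ deletes the symbol $s|_j$ from the word at level $j$ and leaves the corresponding point $b$ unchanged. Call the shorter word $w_j'$, and let $\tau'$ be its type. If $a|_j$ is regular, then $w'_j$ is good, and so level $j$ is present at $t^{i(j)}$. By the induction hypothesis,
\begin{equation}\label{eq:regular}
\#\{j\in J:a|_j\text{ is regular}\}\leq N_{n'}4^{r-1}\theta(\tau')N(\tau')=4^{r-1}\theta(\tau')N(\tau).
\end{equation}

Suppose first that $\tau'$ still contains $n$. Then $\theta(\tau')=\theta(\tau)$. By Lemma~\ref{lem:special}, the number of remaining $j\in J$ is at most
$$4^{-n'}N_{n'}^2\leq N_{n'}4^{-n}N_n\leq\theta(\tau)N(\tau),$$
and \eqref{eq:class} follows.

Suppose next that $s$ is the only symbol of order $n$ in $w_k$. An anchor is not dominant, so $s$ is regular. By the choice of the classes, $a|_j$ is then regular for every $j\in J$. If $n<R$, then $\theta(\tau)=1$ and \eqref{eq:regular} gives \eqref{eq:class}.

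It remains to treat the case $n\geq R$. Each $w_j'$ now has length less than $n$ and contains only orders less than $n$. Hence
$$KRP(w_j')^2\leq Kn(2N_{n-1})^{2n}=Q_n\leq Q_j.$$
Since $w_j'$ is not deficient, some $q(j)\leq Q_n$ is kept by all its symbols. The coordinates $(l,q(j))$ of $d(w_j')$ then vanish for $n\leq l\leq j$. By the definition of $B_j$, the coordinate $(l,q(j))$ of $t^{i(j)}$ is within $1/20$ of $0$ for $n\leq l<j$, and within $1/20$ of $1/2$ for $l=j$.

If $j<j'$ belonged to $J$ and $q(j)=q(j')$, then the difference
$$x_{i(j)}-x_{i(j')}=t^{i(j)}-t^{i(j')}$$
would satisfy \eqref{eq:special} at level $j$, although $a|_j$ is regular. So the indices $q(j)$ are distinct, and $\abs{J}\leq Q_n\leq4^{-n}N_n\leq\theta(\tau)N(\tau)$.
\end{proof}

The following lemma collects what we need from the construction on $\T^\infty$.

\begin{lemma}\label{lem:main}
The sets $\Lambda_{k,\alpha}$ and the polynomials $u_k$ have the following properties.
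\begin{enumerate}[(i)]
\item Let $\beta$ be a color, and let $v_k$ have spectrum in $\bigcup_{\alpha\neq\beta}\Lambda_{k,\alpha}$ for each $k$. If $\sum_k\abs{v_k}$ is bounded on $\T^\infty$, then it converges uniformly.
\item $\norm{u_k}_\infty\geq1/2$ for all $k$, and $\sum_k\abs{u_k}\leq4$ on $\T^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $M=\sup\sum_k\abs{v_k}$ and assume that the convergence is not uniform. Then there is a $\delta>0$ such that $\norm{\sum_{k\in I}\abs{v_k}}_\infty\geq2\delta$ for finite intervals $I$ that begin arbitrarily late. Choose $n$ and $y$ with
$$\sum_{k<n}\abs{v_k(y)}>M-\frac{\varepsilon\delta}{2},\qquad\sum_{k\geq n}2^{-k}M\leq\frac{\varepsilon\delta}{2}.$$
Take $N_n$ disjoint intervals $I_h$ as above, all contained in $[n,k')$ for some $k'$. By \eqref{eq:grid}, there are grid points $x_h$ with $\sum_{k\in I_h}\abs{v_k(y+x_h)}\geq\delta$.

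Form a rule of level $k'$, color $\beta$ and order $n$ from the projections of these points to $H_{k'}$ and a map $i$ that equals $h$ on $I_h$. Let $s$ be a random symbol of this rule, and extend $e(s)$ by zero. For $k<n$ we have $v_k(y+e(s))=v_k(y)$. For $n\leq k<k'$, we get from \eqref{eq:consistent} and Lemma~\ref{lem:spectrum}(i) that
$$\E\abs{v_k(y+e(s))}\geq\frac{\varepsilon}{N_n}\abs{v_k(y+x_{i(k)})}-2^{-k}M.$$
Summing over $k$, we reach the contradiction
$$M\geq\E\sum_{k<k'}\abs{v_k(y+e(s))}>M-\frac{\varepsilon\delta}{2}+\varepsilon\delta-\frac{\varepsilon\delta}{2}=M.$$

For (ii), take a point whose coordinates are $0$ in $T_j$ for $j<k$, $1/2$ in $T_k$ and $0$ in $F_k$, and whose component in $F_j$ is a non-short element of $Y_j$ for $j<k$. We have $U_k=1$ on the box of radius $1/20$ about this point, and $\abs{U_k}\leq1$ everywhere. As $\kappa$ gives mass at least $7/8$ to the box of radius $1/20$ about $0$, it follows that $\norm{U_k*\kappa}_\infty\geq3/4$. Hence $\norm{u_k}_\infty\geq1/2$.

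It remains to bound the sum. Suppose that $U_k(t)\neq0$, and that the word of $\rho(t_{F_k})$ has length $r$ and type $\tau$. Let $R$ be as in Lemma~\ref{lem:system}(ii). If $k<R$, then $r>k/2$, so $\abs{U_k(t)}\leq K^{-k/2}$. If $k\geq R$, then level $k$ is present at $t$ for this $R$, which depends only on $\tau$.

There are at most $2^{n+r}$ types of length $r\geq1$ and largest order $n$. Since $R<2r$, each of them has $\theta(\tau)\leq4^{2r-n}$. By \eqref{eq:size} and Lemma~\ref{lem:count},
$$\sum_k\abs{U_k(t)}\leq1+\sum_{k\geq1}K^{-k/2}+\sum_{n,r\geq1}2^{n+r}\,4^{r}\,4^{2r-n}K^{-r}\leq3.$$
Convolution with $\kappa$ preserves this bound, and Lemma~\ref{lem:spectrum}(ii) finishes the proof.
\end{proof}

It remains to move the construction to the circle.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cF$ contains every subset of $[p]$, we take all $E_\alpha$ empty. Otherwise, for each $A\notin\cF$, carry out the construction above with $A$ as the set of colors. This gives sets $\Lambda^A_{k,\alpha}$, $\alpha\in A$, and polynomials $u^A_k$. We put $\Lambda^A_{k,\alpha}=\emptyset$ for $\alpha\notin A$. Enumerate the pairs $(A,k)$ as $h=1,2,\dots$, and write $\Lambda_{h,\alpha}$ and $u_h$ accordingly.

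Introduce a new circle variable for each $h$, with basic character $\zeta_h$. List the old and new variables in one sequence, in which $\zeta_h$ comes after $\zeta_{h-1}$ and after all variables used by the sets $\Lambda_{h,\alpha}$. Let $D'_\mu$ be the degree bound for the $\mu$th variable in this list, taken to be $1$ for the new variables. Choose positive integers $n_\mu$ with
$$n_{\mu+1}\geq2^{\mu+5}\sum_{\nu\leq\mu}D'_\nu n_\nu.$$
For a trigonometric polynomial $G$ that obeys these degree bounds, put $G^\circ(t)=G(n_1t,n_2t,\dots)$. Given any point $(t_\mu)$, successive approximation produces a $t\in\T$ with $\abs{n_\mu t-t_\mu}_\T\leq n_\mu/n_{\mu+1}$ for all $\mu$. Since $2\pi\sum D'_\mu n_\mu/n_{\mu+1}<1/2$, Bernstein's inequality gives
\begin{equation}\label{eq:transfer}
\tfrac12\norm{G}_\infty\leq\norm{G^\circ}_\infty\leq\norm{G}_\infty.
\end{equation}
In particular, distinct characters are sent to distinct characters.

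Let $E_\alpha$ be the set of frequencies of the characters $(\zeta_h\gamma)^\circ$ with $h\geq1$ and $\gamma\in\Lambda_{h,\alpha}$. These sets are pairwise disjoint. If $\lambda_h$ is the frequency of $\zeta_h^\circ$, then the frequencies with index $h$ lie in $[\lambda_h/2,2\lambda_h]$, and $\lambda_{h+1}\geq64\lambda_h$. Thus there are de la Vall\'ee Poussin kernels $V_h$, with $\norm{V_h}_1\leq3$, that preserve the frequencies of index at most $h$ and remove those of larger index.

Let $A'\in\cF$ and $f\in L^\infty_{E_{A'}}(\T)$. The Fourier series of $f$ has the form $\sum_h(\zeta_hv_h)^\circ$, where $v_h$ has spectrum in $\bigcup_{\alpha\in A'}\Lambda_{h,\alpha}$. By \eqref{eq:transfer},
$$\Big\lVert\sum_{h\leq l}\abs{v_h}\Big\rVert_\infty=\Big\lVert\sum_{h\leq l}\zeta_hv_h\Big\rVert_\infty\leq2\norm{V_l*f}_\infty\leq6\norm{f}_\infty.$$
Each $A\notin\cF$ contains a color outside $A'$, because $\cF$ is closed under taking subsets. By Lemma~\ref{lem:main}(i), the part of $\sum\abs{v_h}$ that belongs to $A$ converges uniformly. There are finitely many $A$, so $V_l*f$ converges uniformly, and $f$ agrees almost everywhere with a continuous function. Hence $E_{A'}$ is a Rosenthal set.

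Finally let $A\notin\cF$, and put $f_k=(\zeta_hu_h)^\circ$, where $h$ is the index of $(A,k)$. These polynomials belong to $C_{E_A}(\T)$. Lemma~\ref{lem:main}(ii) and \eqref{eq:transfer} show that $\sum\abs{f_k}\leq4$ and that
\begin{equation}\label{eq:c0}
\tfrac14\max_k\abs{a_k}\leq\Big\lVert\sum_ka_kf_k\Big\rVert_\infty\leq4\max_k\abs{a_k}
\end{equation}
for every finitely supported sequence $(a_k)$. So the $f_k$ span a copy of $c_0$. The pointwise sum $f=\sum f_k$ belongs to $L^\infty_{E_A}(\T)$ by dominated convergence. By \eqref{eq:c0}, the means $V_l*f$ do not converge uniformly, so $f$ does not agree almost everywhere with a continuous function. Hence $E_A$ is not a Rosenthal set.
\end{proof}

\section{Consequences for other compact groups}\label{sec:groups}

The examples in Corollary~\ref{cor:two} can be lifted to any compact abelian group that has the circle as a quotient. We state the result in terms of translation-invariant spaces.

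\begin{theorem}\label{thm:groups}
Let $G$ be a compact abelian group whose dual has an element of infinite order. Then there are separable translation-invariant subspaces $X_1$ and $X_2$ of $C(G)$, each weak-$\ast$ closed in $L^\infty(G)$, such that the norm closure of $X_1+X_2$ contains $c_0$ and its weak-$\ast$ closure is not norm separable. In particular, the Rosenthal subsets of the dual of $G$ are not closed under finite unions.
\end{theorem}

\begin{proof}
A character of infinite order defines a continuous homomorphism $\pi$ of $G$ onto $\T$. Composition with $\pi$ identifies $L^\infty_E(\T)$ and $C_E(\T)$ isometrically with the spaces of bounded and of continuous functions on $G$ whose spectrum lies in the corresponding set of powers of this character.

Let $E_1$ and $E_2$ be given by Theorem~\ref{thm:main} for the family of proper subsets of $\{1,2\}$, and let $X_\alpha$ be the image of $C_{E_\alpha}(\T)=L^\infty_{E_\alpha}(\T)$. This space is separable, translation invariant and weak-$\ast$ closed. The norm closure of $X_1+X_2$ is the image of $C_{E_1\cup E_2}(\T)$, which contains $c_0$. The weak-$\ast$ closure is the image of $L^\infty_{E_1\cup E_2}(\T)$. It is a dual space containing $c_0$, and is therefore not separable.
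\end{proof}

\end{document}
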